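\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{hyperref}
\setlist{itemsep=0pt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\title{Klee's Measure Problem for Cubes and\\the Hypervolume Indicator in Time $n^{d/4+o(d)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klee's measure problem asks for the volume of a union of $n$ axis-aligned boxes in $\R^d$. Its two main special cases are cubes and boxes with a common corner; the latter is the hypervolume indicator of multiobjective optimization. For constant $d$, the fastest known exact algorithms for both have exponent $d/3+O(1)$ [Chan '13]. An exponent below $\lfloor d/2\rfloor/2$ would improve the $O(n^{d/2})$ bound for general boxes [Bringmann '13].

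We close this gap up to lower-order terms: both problems can be solved exactly and deterministically in time $n^{d/4+o(d)}$. For boxes that are grounded in $k$ of the $d$ dimensions we obtain $n^{d/2-k/4+o(d)}$, which meets the corresponding barrier for every $k$.

The key step is to show that orthants with at most three sides can be handled in time $n^{o(d)}$. (1)~We split the constraint on each triple of axes into tables in which any two coordinates determine the third. (2)~We prove that after fixing a small fraction of the coordinates, only $O(d)$ of the $\Theta(d^3)$ interactions remain. (3)~We evaluate the resulting sparse sum with the algebraic method behind the recent refutations of the Exponential Time Hypothesis, of which we give a short self-contained version.
\end{abstract}

\newpage

\section{Introduction}
We study the exact version of \emph{Klee's measure problem}~\cite{Klee77}: compute the volume of $O_1\cup\dots\cup O_n$, where each $O_j$ is a box $[a_1,b_1]\times\dots\times[a_d,b_d]$ and $d$ is a constant. The best bound in the literature is $O(n^{d/2})$ for $d\ge3$~\cite{OY91,Chan13}. Counting $d$-cliques reduces to the problem, so a polynomial improvement is not expected from combinatorial algorithms~\cite{Chan10}.

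There are two standard ways around this barrier. One is to approximate. Bringmann, Larsen, Nusser, Rotenberg and Wang~\cite{BLNRW25} sort the boxes by dyadic shape and obtain a $(1+\varepsilon)$-approximation in time $O((n+\varepsilon^{-2})\log^{2d+1}n)$. For the exact problem, they point out that algebraic methods appear to be necessary, and that it is not clear how to bring them in.

The other way is to restrict the boxes. Three restrictions have received the most attention.
\begin{itemize}
\item All boxes have the form $[0,b_1]\times\dots\times[0,b_d]$. The volume is then called the \emph{hypervolume indicator}, a standard quality measure in multiobjective optimization~\cite{GFP21}.
\item All boxes are \emph{cubes}, of equal or of arbitrary sizes.
\item All boxes are \emph{$k$-grounded}, meaning that $a_1=\dots=a_k=0$. This interpolates between general boxes ($k=0$) and the hypervolume indicator ($k=d$).
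\end{itemize}
Up to logarithmic factors, Chan~\cite{Chan13} computes the hypervolume indicator and the volume of unit cubes in time $n^{d/3}$, and the volume of arbitrary cubes in time $n^{(d+1)/3}$. These bounds have stood since 2013; see~\cite{Emm26} for a recent account.

In the other direction, Bringmann~\cite{Bri13} reduced general boxes in dimension $d$ to $2k$-grounded boxes in dimension $d+k$, and the hypervolume indicator to unit cubes in the same dimension. Hence an exponent below $\lfloor d/2\rfloor/2$ for the hypervolume indicator or for cubes would improve the general bound. Can the exponent $d/3$ be brought down all the way to this barrier? We show that it can, up to a term $o(d)$.

\subsection{Our contribution}

We work on the real RAM, and logarithms are to base $2$. A factor hidden by $O(\cdot)$ in front of a running time may depend on $d$. A factor hidden by $O(\cdot)$ \emph{in an exponent} is an absolute constant. We write
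\[ \rho(d):=d/(\log d)^{1/700}=o(d). \]

\subsubsection*{Upper bound for the special cases of Klee's measure problem}

\begin{theorem}\label{thm:main}
Let $d\ge4$ be a constant. The volume of a union of $n$ boxes in $\R^d$ can be computed exactly by a deterministic algorithm in time
\begin{enumerate}[label=(\alph*)]
\item $O(n^{d/4+O(\rho(d))})$ if the boxes have the form $[0,b_1]\times\dots\times[0,b_d]$, or if they are cubes of arbitrary sizes;
\item $O(n^{d/2-k/4+O(\rho(d))})$ if the boxes are $k$-grounded, for any $0\le k\le d$.
\end{enumerate}
\end{theorem}

By Bringmann's reductions, improving any of these bounds by a factor $n^{\Omega(d)}$ would improve the bound for general boxes by a factor $n^{\Omega(d)}$. Part~(a) extends to boxes of bounded aspect ratio, since each of them is a union of $O(1)$ cubes.

The theorem has two limitations. First, $\rho(d)/d$ tends to zero very slowly, so we improve on Chan's bounds only in extremely large constant dimensions. Second, our algorithm is algebraic. It meets the lower bound for combinatorial algorithms, but we do not claim that algebraic algorithms cannot go further.

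\subsubsection*{Counting under ternary constraints}

Theorem~\ref{thm:main} follows from a statement that does not mention boxes. Let $\Omega:=\{0,\dots,N-1\}$ and $[d]:=\{1,\dots,d\}$. A \emph{constraint} on $S\subseteq[d]$ is a function $f:\Omega^S\to\{0,1\}$. We call it \emph{line-convex} if, whenever all variables but one are fixed, the values of the last variable that satisfy $f=1$ form a (possibly empty) interval.

\begin{theorem}\label{thm:ternary}
Let $d\ge4$ be a constant. Given weights $w_1,\dots,w_d:\Omega\to\R$ and a line-convex constraint $f_S$ for every three-element set $S\subseteq[d]$, we can compute
\[ \sum_{x\in\Omega^d}\ \prod_{i\in[d]}w_i(x_i)\ \prod_{S}f_S(x_S) \]
deterministically in time $O(N^{O(\rho(d))})$.
\end{theorem}

The constraints may connect every triple of variables, and still the exponent is $o(d)$. Arity three is the limit, unless $k$-cliques in $N$-vertex graphs can be counted in time $N^{o(k)}$. To see this, take variables $x_1,y_1,\dots,x_k,y_k$. For all $a<b$, require that $x_a=y_a$, that $x_b=y_b$, and that $x_ax_b$ is an edge. This constraint has arity four and at most one solution on each axis-parallel line. The solutions of the system are the ordered $k$-cliques.

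\subsection{Related work}\label{sec:related}

In three dimensions, near-linear algorithms are known for the hypervolume indicator~\cite{BFLPV09} and for cubes~\cite{Aga10}. In higher dimensions, Chan's bounds improved on an $O(n^{(d+2)/3})$ algorithm for cubes~\cite{Bri12}. Grounded boxes were introduced by Y{\i}ld{\i}z and Suri~\cite{YS12}, who obtained the exponent $(d-1)/2$ for $k=2$. Lower bounds for general boxes that also cover algebraic algorithms~\cite{Kun22,GK23} rest on the hyperclique hypothesis, which Fischer~\cite{Fis26} has now refuted.

Several of our ingredients have predecessors. Cutting space until no low-dimensional face is left inside a cell is the method of Overmars and Yap~\cite{OY91} and of Chan~\cite{Chan13}. The reductions from cubes and from grounded boxes are adapted from~\cite{Bri13}. Grouping by dyadic shape is taken from~\cite{BLNRW25}; we apply it to the hierarchical differences known from sparse grids~\cite{BG04}. Dyadic boxes and functional dependencies are standard tools for database joins~\cite{ANRR15,ANS16}. Our Lemma~\ref{lem:sparse} plays the role of the sparsification lemma for satisfiability~\cite{IPZ01}, in a setting with large domains.

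Our last step, Theorem~\ref{thm:network} below, uses the method by which OpenAI and Anthropic independently refuted the Exponential Time Hypothesis in 2026. We follow Fischer's description of this method~\cite[Section~1]{Fis26}: write the count as a signed sum, choose a different evaluation order for each summand, and recurse. Our identity~\eqref{eq:plucker} is, up to a change of basis, the smallest case of the swap identity in~\cite{Fis26}. We claim no novelty for Theorem~\ref{thm:network}, which may well be contained in those refutations. We prove it in full because we need a version that counts and that allows large arbitrary arrays. The new part of this paper is the sparsification in Section~\ref{sec:ternary} and its use for volume computation.

\section{Technical overview}

An \emph{orthant} is a product of $d$ intervals, each of which is a half-line or all of $\R$. Its number of \emph{sides} is the number of half-lines. All cases of Theorem~\ref{thm:main} reduce to measuring the part of a box that a family of orthants leaves uncovered. We outline the ideas here and give the proofs in Sections~\ref{sec:ternary} to~\ref{sec:volume}.

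\subsection{From orthants to a sparse sum}

For every $s$, one can cut a box into $O(n^{d/s})$ cells such that inside each cell every orthant has fewer than $s$ sides. Chan's exponent $d/3$ comes from $s=3$, together with a way to integrate over two-sided orthants. We stop at $s=4$. This leaves three-sided orthants in each cell, and we have to deal with them in time $n^{o(d)}$.

The orthants on a fixed triple of axes define a line-convex constraint. Such a constraint changes its value at most twice along a line, so its mixed differences at any dyadic shape have only $O(1)$ nonzero cells per line. This lets us write it as a sum of polylogarithmically many \emph{tables}. A table reads a prefix of the bits of each of its three variables, and on its support any two of these prefixes determine the third.

Now guess the values of a small random set of variables. Suppose that an axis lies in many tables that are otherwise disjoint. Then most likely both other variables of one of these tables have been guessed, and we learn a prefix of the variable on this axis for free. Consequently, each axis has a short list of \emph{partners}, and a table that still depends on the axis must contain one of them.

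Here the number three is essential. If each axis of a triple points to a partner in the triple, then the triple is a path of two pointers, and there are only $O(d)$ such paths. Four axes could instead split into two unrelated pairs, which is exactly what the clique construction above does. A second round of guessing thins out the tables that have lost one axis.

\subsection{Evaluating the sparse sum}

What remains is a sum of products with $O(d)$ factors. Its interaction graph can be an expander, so dynamic programming does not suffice. We view the sum as a network whose edges are bits, and place its vertices at random in a square grid.

The two diagonals of a rectangle in the grid carry about the same number of edges. An algebraic identity splits these edges into two summands. One becomes $10\%$ thinner when we merge the rows of the grid, and the other when we merge the columns. After expanding over all rectangles, each summand profits substantially from one of the two merges. The number of summands depends only on the size of the grid. By repeating this, we shrink the number of edges by any constant factor, and then we finish by brute force.

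\section{Counting under ternary constraints}\label{sec:ternary}

In this section we prove Theorem~\ref{thm:ternary}.

\subsection{Preliminaries}

By padding the weights and constraints with zeros, we assume that $N=2^h$ with $h\ge1$. We identify $x\in\Omega$ with its $h$-bit representation. For $0\le a\le h$, let $x^{(a)}$ be the string of its $a$ leading bits, and let $\lfloor x\rfloor_a\in\Omega$ be obtained by setting all other bits to zero.

\begin{definition}[network]
A \emph{network} is a multigraph without loops in which every edge is a variable over $\{0,1\}$. Every vertex holds an explicitly given array of reals, indexed by the assignments to its incident edges. The \emph{value} of the network is the sum, over all assignments to the edges, of the product of the selected array entries.
\end{definition}

The following theorem is proved in Section~\ref{sec:network}.

\begin{theorem}\label{thm:network}
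Fix $t\ge2$ and $v\ge1$. Consider networks with at most $v$ vertices, at most $m$ edges, and maximum degree at most $m/t$. Their value can be computed deterministically in time $O(2^{O(m/(\log t)^{1/100})})$. The leading factor depends only on $t$ and $v$, and the constant in the exponent is absolute.
\end{theorem}

\subsection{Splitting a constraint into tables}

\begin{definition}[table]\label{def:table}
Let $S\subseteq[d]$ have three elements. A \emph{table} on $S$ with \emph{levels} $(g_i)_{i\in S}$ is a function $T:\Omega^S\to\Z$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $T(x)$ depends only on the three prefixes $x_i^{(g_i)}$, $i\in S$.
\item If $T(x)\ne0$ and $T(x')\ne0$, and two of the three prefixes of $x$ and $x'$ agree, then so does the third.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:tables}
Every line-convex constraint on three variables is a sum of at most $22(h+1)^3$ tables. They can be computed in time $N^{O(1)}$.
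\end{lemma}

\begin{proof}
Let $f$ be the constraint and let $S=\{1,2,3\}$. Define $\partial_{i,0}f$ by substituting $0$ for $x_i$. For $1\le a\le h$, define
\[ (\partial_{i,a}f)(x):=f(\dots,\lfloor x_i\rfloor_a,\dots)-f(\dots,\lfloor x_i\rfloor_{a-1},\dots). \]
The sum $\sum_{a=0}^h\partial_{i,a}f$ telescopes to $f$, and operators on different axes commute. Hence
\[ f=\sum_{g\in\{0,\dots,h\}^3}f_g,\qquad\text{where } f_g:=\partial_{1,g_1}\partial_{2,g_2}\partial_{3,g_3}f. \]
The function $f_g$ depends only on the triple of prefixes $(x_i^{(g_i)})_{i\in S}$. We call such a triple a \emph{cell}.

We claim that when two prefixes are fixed, at most eight choices of the third give a nonzero cell. By symmetry, suppose that the prefixes on axes $2$ and $3$ are fixed. If $g_1=0$, there is only one choice. Otherwise $f_g$ is a signed sum of at most four terms
\[ f(\lfloor x_1\rfloor_{g_1},y)-f(\lfloor x_1\rfloor_{g_1-1},y), \]
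where each $y\in\Omega^2$ is determined by the fixed prefixes. Such a term is nonzero only if $x_1^{(g_1)}$ ends in $1$ and $f(\cdot,y)$ changes its value within the interval $[\lfloor x_1\rfloor_{g_1-1},\lfloor x_1\rfloor_{g_1}]$. For distinct prefixes ending in $1$, these intervals are disjoint. By line-convexity, $f(\cdot,y)$ changes its value at most twice. So each term is nonzero for at most two prefixes, which proves the claim.

Call two nonzero cells adjacent if they agree in two prefixes. By the claim, every cell has at most $3\cdot7=21$ neighbors, so we can greedily color the cells with $22$ colors. The restriction of $f_g$ to one color class is a table.
\end{proof}

\subsection{Fixing a few variables}

For this subsection, fix one table $T_S$ with levels $(g_{S,i})_{i\in S}$ for every triple $S$, and let $F(x):=\prod_S T_S(x_S)$.

A \emph{state} is a vector $z\in\{0,\dots,h\}^d$. It records that $z_i$ leading bits of $x_i$ are known. An axis $i\in S$ is \emph{live} in $T_S$ if $g_{S,i}>z_i$, and the \emph{live set} of $T_S$ consists of its live axes. To \emph{reveal} a set $A\subseteq[d]$ means to update the state as follows:
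\begin{itemize}
\item Set $z_i:=h$ for all $i\in A$.
\item While some table $T_S$ has exactly one live axis $i$, set $z_i:=g_{S,i}$.
\end{itemize}
The entries of $z$ only increase, so live sets only shrink. Each iteration of the loop empties the live set of one table, so there are at most $\binom d3$ iterations. At the end no table has exactly one live axis.

\begin{observation}\label{obs:replay}
Let $z$ arise from the zero state by revealing $A_1$ and then $A_2$, and let $A:=A_1\cup A_2$. Given $\xi\in\Omega^A$, we can do one of the following in time $O(N^{O(1)})$:
\begin{itemize}
\item report correctly that $F(x)=0$ for all $x$ with $x_A=\xi$; or
\item compute strings $u_i$ of length $z_i$, with $u_i=\xi_i$ for $i\in A$, such that every $x$ with $x_A=\xi$ and $F(x)\ne0$ satisfies $x_i^{(z_i)}=u_i$ for all $i\in[d]$.
\end{itemize}
\end{observation}

\begin{proof}
Replay the updates of $z$ and maintain the known prefixes. For $i\in A$, the new prefix is $\xi_i$. When $T_S$ has exactly one live axis, the prefixes that it reads on its other two axes are known. By Definition~\ref{def:table}(ii), at most one prefix on the live axis makes $T_S$ nonzero, and we look it up. If there is none, or if a new prefix conflicts with bits that are already known, then we report that $F$ vanishes.
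\end{proof}

\subsubsection*{Every axis has few partners}

Let $0<p<1$ be a parameter and put $D:=\lceil p^{-3}\rceil$.

\begin{lemma}\label{lem:partners}
Let $z$ be a state, let $s\in\{2,3\}$, and let $\mathcal F$ be the set of tables with exactly $s$ live axes. There are a set $A$ with $|A|\le2pd$ and sets $P_i\subseteq[d]\setminus\{i\}$ with $|P_i|\le2D$ such that the following holds after revealing $A$. If a table of $\mathcal F$ still has $s$ live axes and $i$ is one of them, then another one lies in $P_i$.
\end{lemma}

\begin{proof}
Fix an axis $i$ and consider the tables of $\mathcal F$ in which $i$ is live in state $z$. The \emph{petal} of such a table is its live set without $i$; it has one or two elements. Scan these tables in order of non-increasing level on axis $i$. \emph{Pick} a table if its petal is disjoint from all petals picked before, and stop as soon as $D$ tables have been picked. Let $P_i$ be the union of the picked petals. Then the petal of every scanned table, picked or not, meets $P_i$. We call $i$ \emph{rich} if $D$ tables were picked. In that case, let $\lambda_i$ be the level on axis $i$ of the last picked table.

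Let $A_0$ contain each axis independently with probability $p$. A rich axis is \emph{missed} if none of its picked petals is contained in $A_0$. Since these petals are disjoint, this happens with probability at most
\[ (1-p^2)^D\le e^{-1/p}\le p. \]
Let $A$ consist of $A_0$ and all missed axes. Then $\E[|A|]\le2pd$, and we fix an outcome with $|A|\le2pd$.

Let $z'$ be the state after revealing $A$. We claim that $z'_i\ge\lambda_i$ for every rich axis $i$. If $i$ is missed, then $z'_i=h$. Otherwise the petal of some picked table lies in $A$. In state $z'$ this table has no live axis other than $i$, and hence no live axis at all. So $z'_i$ is at least its level on axis $i$, which is at least $\lambda_i$.

Finally, consider a table of $\mathcal F$ that has $s$ live axes in state $z'$, and let $i$ be one of them. If $i$ is not rich, then the scan for $i$ reached every table. If $i$ is rich, then the level of this table on axis $i$ exceeds $z'_i\ge\lambda_i$, so it was scanned before the last picked table. In both cases its petal meets $P_i$.
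\end{proof}

\begin{lemma}\label{lem:sparse}
There are sets $A_1,A_2\subseteq[d]$, each of size at most $2pd$, with the following property. After revealing $A_1$ and then $A_2$, starting from the zero state, the tables have at most $6D^2d$ distinct nonempty live sets.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:partners} to the zero state with $s=3$, and reveal the resulting set $A_1$. Suppose that $T_S$ still has three live axes. Then there is a map $\varphi:S\to S$ with $\varphi(i)\in P_i$ for all $i\in S$, and this map has no fixed point. On three elements, such a map is either a $3$-cycle, or a $2$-cycle together with one element that maps into it. In both cases $S=\{i,\varphi(i),\varphi(\varphi(i))\}$ for some $i$. Hence at most $d(2D)^2$ tables still have three live axes. Together they contribute at most $4D^2d$ live sets, however these sets shrink later.

Now apply Lemma~\ref{lem:partners} to the current state with $s=2$. Let $A_2$ and $P'_i$ be the resulting sets, and reveal $A_2$. Every table not counted so far had at most two live axes before this round. Since live sets of size one do not occur, its live set is now either empty or of the form $\{i,j\}$ with $j\in P'_i$. There are at most $2Dd$ such pairs, and $4D^2d+2Dd\le6D^2d$.
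\end{proof}

\subsection{Joining the pieces}

Algorithm~\ref{alg:ternary} combines the two lemmas. It uses $p:=(\log d)^{-1/700}$, so that $pd=\rho(d)$.

\begin{algorithm}[ht]
\caption{Counting under ternary line-convex constraints}\label{alg:ternary}
\begin{enumerate}
\item Write every $f_S$ as a sum of tables by Lemma~\ref{lem:tables}.
\item For every way to choose one table $T_S$ from each of these sums:
\begin{itemize}
\item Find sets $A_1,A_2$ as in Lemma~\ref{lem:sparse} by exhaustive search. Let $z$ be the resulting state.
\item For every $\xi\in\Omega^{A_1\cup A_2}$, apply Observation~\ref{obs:replay}. If it returns prefixes $u_1,\dots,u_d$, then use Theorem~\ref{thm:network} to compute
\begin{equation}\label{eq:branch}
\sum_{x:\ x_i^{(z_i)}=u_i\text{ for all }i}\ \ \prod_i w_i(x_i)\prod_S T_S(x_S).
\end{equation}
\end{itemize}
\item Output the sum of all computed values.
\end{enumerate}
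\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ternary}]
The output is correct by distributivity and Observation~\ref{obs:replay}. There are at most $(22(h+1)^3)^{\binom d3}=O(N)$ choices of tables, since $d$ is a constant. For each choice, the exhaustive search takes constant time, and there are at most $N^{4pd}$ values of $\xi$.

It remains to evaluate~\eqref{eq:branch}. Enforce the prefix $u_i$ by setting $w_i$ to zero on all other values. After substituting the known prefixes, every table is a function of its live variables only. Tables with an empty live set become constant factors. Multiply all tables with the same nonempty live set into one array. By Lemma~\ref{lem:sparse}, this gives at most $6D^2d$ arrays, each on at most three variables.

We turn the sum into a network. A \emph{bundle} is a set of $h$ parallel edges, and it carries one element of $\Omega$. Each array becomes a vertex. If $x_i$ occurs in $r\ge1$ arrays, then we create a path of $r$ new vertices joined by bundles, and we join its $j$-th vertex to the $j$-th of these arrays by another bundle. A path vertex has entry $1$ if all its bundles carry the same value, and $0$ otherwise. The first path vertex is also multiplied by the weight $w_i$ of that value. A variable that occurs in no array contributes the factor $\sum_x w_i(x)$. Up to the factors that we have taken out, the value of this network is~\eqref{eq:branch}.

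The network has at most $24D^2d$ vertices and at most $m:=36D^2dh$ edges. Its maximum degree is at most $3h=m/t$ for $t:=12D^2d\ge d$. We have $D\le2p^{-3}$ and $(\log t)^{-1/100}\le p^7$. So Theorem~\ref{thm:network} evaluates the network in time
\[ O\big(2^{O(p^{-6}dh\cdot p^7)}\big)=O\big(N^{O(pd)}\big). \]
The total time is $O(N^{O(1)+O(pd)})=O(N^{O(\rho(d))})$.
\end{proof}

\section{Evaluating sparse networks}\label{sec:network}

In this section we prove Theorem~\ref{thm:network}. See Section~\ref{sec:related} for the origin of the method.

\subsubsection*{Two bundles and two cuts}

For bit strings $\alpha,\beta$, let $\delta(\alpha,\beta)$ be $1$ if they are equal and $0$ otherwise. Two bundles of $s$ edges each are described by the function $\delta(\alpha,\beta)\delta(\gamma,\eta)$. As a matrix indexed by $(\alpha,\gamma)$ and $(\beta,\eta)$ it has full rank $2^{2s}$. The same is true if we index it by $(\alpha,\eta)$ and $(\beta,\gamma)$. Nevertheless, it is the sum of two functions that each have smaller rank for one of these two indexings.

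\begin{lemma}\label{lem:split}
Let $s\ge1$ and $s':=\lceil1.8s\rceil$. In time $2^{O(s)}$ we can compute integer arrays $L_1,R_1,L_2,R_2$ such that, for all $\alpha,\beta,\gamma,\eta\in\{0,1\}^s$,
\[
\delta(\alpha,\beta)\,\delta(\gamma,\eta)
=\sum_{\tau\in\{0,1\}^{s'}}L_1(\alpha,\gamma,\tau)\,R_1(\beta,\eta,\tau)
+\sum_{\tau\in\{0,1\}^{s'}}L_2(\alpha,\eta,\tau)\,R_2(\beta,\gamma,\tau).
\]
\end{lemma}

\begin{proof}
For single bits we have $\delta(\alpha_i,\beta_i)=(2\alpha_i-1)(\alpha_i-(1-\beta_i))$. Complementing $\beta$ and $\eta$, and multiplying by signs that depend only on $\alpha$ or only on $\gamma$, preserves the claimed form. So it suffices to decompose
\[ Q:=\prod_{i=1}^s(\alpha_i-\beta_i)(\gamma_i-\eta_i). \]
Each factor satisfies the three-term Pl\"ucker identity
\begin{equation}\label{eq:plucker}
(\alpha_i-\beta_i)(\gamma_i-\eta_i)=X_i+Y_i,
\end{equation}
where $X_i:=(\alpha_i-\gamma_i)(\beta_i-\eta_i)$ and $Y_i:=-(\alpha_i-\eta_i)(\beta_i-\gamma_i)$. Therefore
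\[ Q=\sum_{J\subseteq[s]}\ \prod_{i\in J}X_i\prod_{i\notin J}Y_i. \]
Let $Q_1$ collect the terms with $|J|\ge s/2$, and let $Q_2$ collect the others.

The four functions $\alpha_i-\gamma_i$, $1$, $\alpha_i$, $\alpha_i\gamma_i$ form a $\Z$-basis of the integer-valued functions of the bits $(\alpha_i,\gamma_i)$. Choosing one of them for each $i$ and multiplying gives a basis of the functions of $(\alpha,\gamma)$. Fix $(\beta,\eta)$ and expand $Q_1$ in this basis. Each $X_i$ is a multiple of $\alpha_i-\gamma_i$. So only those basis functions occur that choose $\alpha_i-\gamma_i$ for at least $s/2$ indices. Their number is
\[ \sum_{j\le s/2}\binom sj3^j\le2^s\,3^{s/2}\le2^{1.8s}. \]
Index these basis functions by $\tau$. Let $L_1(\cdot,\cdot,\tau)$ be the basis function and let $R_1(\beta,\eta,\tau)$ be its coefficient; unused indices get the value zero.

Every term of $Q_2$ has more than $s/2$ factors $Y_i$, each a multiple of $\alpha_i-\eta_i$. So the same argument with $(\alpha,\eta)$ in place of $(\alpha,\gamma)$ gives $L_2$ and $R_2$. All expansions can be computed by multiplying out in time $2^{O(s)}$.
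\end{proof}

\subsubsection*{Thinning a network}

\begin{lemma}\label{lem:thin}
Fix integers $q\ge100$ and $v$, and let $m\ge200q^4$. Suppose that a network has at most $v$ vertices, at most $m$ edges, and maximum degree at most $m/q^6$. Then we can write its value as the sum of the values of at most $2^{q^4}$ networks, each with $q$ vertices, at most $0.96m$ edges, and maximum degree at most $3m/q$. This takes time $O(2^{O(m/q)})$, where the leading factor depends only on $q$ and $v$.
\end{lemma}

\begin{proof}
Let $m'\le m$ be the number of edges and let $\Delta:=m/q^6$. We place the vertices in the cells of a $q\times q$ grid. A \emph{rectangle} is a choice of two rows and two columns, so there are at most $q^4/4$ rectangles. Let $W$ and $W'$ be the numbers of edges along the two diagonals of a rectangle, and let $s:=\min(W,W')$. On each diagonal we declare $s$ edges to be \emph{paired}. An edge whose endpoints lie in different rows and different columns belongs to a diagonal of exactly one rectangle. The \emph{load} of a row or column is the sum of the degrees of its vertices.

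We first show that some placement has at most $9m/q$ unpaired edges and all loads at most $3m/q$. Place the vertices independently and uniformly at random. A given edge lies along a given diagonal with probability $2/q^4$. These events are independent for edges without a common endpoint, and each edge shares an endpoint with at most $2\Delta$ edges, itself included. Hence
\[ \Var[W]\le m\cdot2\Delta\cdot\frac2{q^4}=\frac{4m^2}{q^{10}}. \]
The same bound holds for $W'$, which has the same mean. So $\E[|W-W'|]\le4m/q^5$, and the sum over all rectangles is at most $m/q$. In addition, at most $2m/q$ edges in expectation have both endpoints in one row or in one column. By Markov's inequality, the number of unpaired edges exceeds $9m/q$ with probability at most $1/3$.

Each load has mean at most $2m/q$ and variance at most $2m\Delta/q=2m^2/q^7$. By Chebyshev's inequality and a union bound, one of the $2q$ loads exceeds $3m/q$ with probability at most $4/q^4$. So a good placement exists. We find one by trying all $q^{2v}$ placements.

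Now give the two ends of every paired edge separate variables, and enforce their equality by an extra factor. For a rectangle with $s\ge1$, this factor is $\delta(\alpha,\beta)\delta(\gamma,\eta)$. We name the ends so that $\alpha$ and $\gamma$ lie in one row, and $\beta$ and $\eta$ in the other. Then $\alpha$ and $\eta$ lie in one column, and $\beta$ and $\gamma$ in the other. Lemma~\ref{lem:split} writes the factor as a \emph{row part} (its first sum) plus a \emph{column part} (its second sum). Expanding the product over all rectangles gives at most $2^{q^4}$ terms.

Consider one term. Weigh each rectangle by its number $s$. Then at least half of the total weight chose the row part, or at least half chose the column part. We describe the first case; in the second, exchange rows and columns. For every rectangle, write its chosen part as
\[ \sum_\tau L(\alpha,\gamma,\tau)\,R(\beta,\eta,\tau). \]
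For a row part, $\tau$ has $\lceil1.8s\rceil\le2s$ bits. For a column part we use the trivial factorization, in which $\tau$ is a copy of $(\alpha,\gamma)$ and has $2s$ bits.

We build a network with one vertex per row. Its edges are the unpaired edges between different rows and the bits of all the indices $\tau$. To obtain the array of a row, multiply the arrays of its old vertices and the factors $L$ or $R$ that belong to this row. Then sum over the ends of paired edges in the row and over the unpaired edges inside the row. None of these summation variables occurs in another row, so the value of the new network equals the term under consideration.

The degree of a new vertex is at most the load of its row, which is at most $3m/q$. Its array involves at most $6m/q$ old and new bits, so brute force computes it within the claimed time. The same holds for the arrays from Lemma~\ref{lem:split}, as $s\le3m/q$.

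Finally we count the edges. We have $2\sum s\ge m'-9m/q$, where the sum is over all rectangles. A row part saves at least $0.2s-1$ edges. So the new network has at most
\[
m'-0.1\sum s+q^4\ \le\ 0.95m'+\frac{0.45m}{q}+q^4\ \le\ 0.96m
\]
edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
If $t$ is below a suitable absolute constant, or if $m$ is below a constant depending on $t$, then trying all assignments is fast enough. Otherwise let
\[ j:=\Big\lfloor\tfrac12\log_7\log t\Big\rfloor,\qquad t_i:=t^{7^{-i}},\qquad m_i:=0.96^i\,m. \]
For all $i\le j$ we have $t_i\ge2^{\sqrt{\log t}}$. We maintain a list of networks whose values add up to the answer. After $i$ steps, each of them has at most $m_i$ edges and maximum degree at most $m_i/t_i$.

For $i<j$, apply Lemma~\ref{lem:thin} to every network in the list with $q:=\lfloor t_i^{1/6}\rfloor$. Since $t_i^{1/6}=t_{i+1}^{7/6}$ and $t$ is large, we have $q\ge\max(100,4t_{i+1})$. So the new networks have maximum degree at most $3m_i/q\le m_{i+1}/t_{i+1}$, as required. The length of the list is bounded in terms of $t$, and each step takes time $O(2^{O(m/t_j)})$.

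After $j$ steps, we evaluate each network by trying all its at most $2^{m_j}$ assignments. As $\frac12\log_7(1/0.96)>1/100$, both $m_j$ and $m/t_j$ are at most an absolute constant times $m/(\log t)^{1/100}$.
\end{proof}

\section{Reduction from volumes to constraints}\label{sec:volume}

We now derive Theorem~\ref{thm:main}. Sets of volume zero are ignored throughout.

\begin{lemma}\label{lem:orthants}
Let $d\ge4$. Given a box $B$ and $n$ orthants in $\R^d$, with arbitrary directions, we can compute the volume of the uncovered part of $B$ in time $O(n^{d/4+O(\rho(d))})$.
\end{lemma}

\begin{proof}
We first cut $B$ as in~\cite{OY91,Chan13}. Let $S\subseteq[d]$ have four elements. An orthant \emph{crosses} a box \emph{in $S$} if, on every axis $i\in S$, it has a finite endpoint strictly inside the $i$-th side of the box.

Let $r:=\lfloor n^{1/4}\rfloor+1$. We process the axes $i=1,\dots,d$ in turn and maintain a partition of $B$ into boxes, called cells. Consider a current cell and a four-element set $S\ni i$. Sort the orthants that cross the cell in $S$ by their endpoints on axis $i$. Cutting at no more than $r$ of these endpoints ensures that each open slab contains at most a $1/r$ fraction of them. We make these cuts for all $S\ni i$, which splits the cell into $O(r)$ cells.

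In the end there are $O(r^d)=O(n^{d/4})$ cells, and computing them takes $O(n\log n)$ time per cell. For every $S$, each cell is crossed in $S$ by at most $n/r^4<1$ orthants, that is, by none. So inside a cell, every orthant is either empty or coincides with an orthant that has at most three sides.

Fix a cell. The endpoints of the orthants divide each of its sides into at most $N:=n+1$ intervals, and we add intervals of length zero to get exactly $N$. Let $w_i$ list the lengths on axis $i$. For a triple $S$, let $f_S$ indicate that a product of such intervals avoids all orthants whose sides lie on axes in $S$. On an axis-parallel line, each orthant covers a prefix or a suffix, possibly empty or complete. So the uncovered part of the line is an interval, and $f_S$ is line-convex. We can tabulate all $f_S$ in time $O(n^4)$.

The uncovered volume of the cell is exactly the sum in Theorem~\ref{thm:ternary}. We compute it in time $O(n^{O(\rho(d))})$ and add up the results over all cells.
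\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Common corner.} Inside the bounding box, $[0,b_1]\times\dots\times[0,b_d]$ coincides with the orthant $\{x: x_i\le b_i\text{ for all }i\}$. So Lemma~\ref{lem:orthants} applies directly.

\emph{Cubes.} Order the cubes $O_1,\dots,O_n$ by non-increasing side length. The volume of their union is the sum over $j$ of the volume of $O_j\setminus(O_1\cup\dots\cup O_{j-1})$. On each axis, an earlier cube has at most one endpoint strictly inside the side of $O_j$. So inside $O_j$ it is either empty or coincides with an orthant. We apply Lemma~\ref{lem:orthants} $n$ times, and the extra factor $n$ is absorbed by $n^{O(\rho(d))}$.

\emph{Grounded boxes.} Let $B$ be the bounding box. We construct an instance of Lemma~\ref{lem:orthants} in dimension $2d-k$ with the same uncovered volume.

For each axis $i>k$, let $c_0<\dots<c_M$ be the box coordinates on this axis. Add a new coordinate $y_i\in[0,M]$, and for every $0<u<M$ add the two auxiliary orthants
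\[ \{x_i\le c_u,\ y_i\ge u\}\qquad\text{and}\qquad\{x_i\ge c_u,\ y_i\le u\}. \]
For $x_i\in(c_{u-1},c_u)$, these orthants leave exactly the values $y_i\in(u-1,u)$ uncovered. So above almost every $x\in B$, the auxiliary orthants leave a set of volume $1$ uncovered.

Now replace each input box by an orthant. A side $[0,b_i]$ on an axis $i\le k$ becomes the condition $x_i\le b_i$. A side $[c_a,c_b]$ on an axis $i>k$ becomes the two conditions $x_i\ge c_a$ and $y_i\le b$. A point $(x,y)$ that avoids the auxiliary orthants lies in this orthant if and only if $x$ lies in the box. Hence the uncovered volume is unchanged.

The new instance has $O(n)$ orthants, and $\rho(2d-k)\le2\rho(d)$. So Lemma~\ref{lem:orthants} takes time $O(n^{(2d-k)/4+O(\rho(d))})$, as claimed.
\end{proof}

\end{document}
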